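\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\theclaim}{\arabic{claim}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\fs}{2^{<\omega}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zp}{\emptyset'}
\newcommand{\zpp}{\emptyset''}
\newcommand{\zppp}{\emptyset'''}
\newcommand{\heading}[1]{\medskip\noindent\textit{#1}\medskip}

\begin{document}

\title{The Exact Cost of Uniformity for Omega Numbers\\ and Differences of Left-c.e.\ Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bienvenu, Csima and Harrison-Trainor proved that no algorithm, even with oracle $\zp$, turns an index for a Martin-L\"of random left-c.e.\ real into an optimal prefix-free machine with that halting probability. We show that an oracle suffices for this task if and only if it computes $\zpp$, or $\zppp$ if the procedure must be total. Allowing a finite list of candidates changes nothing. Neither does replacing optimality by any weaker upper bound on description lengths, unless a computable measure machine already meets the bound. We also determine the oracles that can find, for a non-computable left-c.e.\ real $\alpha$, a left-c.e.\ real $\beta$ with $\alpha-\beta$ neither left-c.e.\ nor right-c.e. They are those that compute a function diagonally non-computable relative to $\zpp$.
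\end{abstract}

\section{Introduction}

A \emph{machine}, in this paper, is a partial computable function $M:\fs\to\fs$ with prefix-free domain. If $M(\sigma)=x$, we call $\sigma$ a \emph{description} of $x$ of \emph{weight} $2^{-|\sigma|}$. The length of a shortest description of $x$ is $K_M(x)$, with $K_M(x)=\infty$ if there is none. A machine $U$ is \emph{optimal} if $K_U\le K_M+O(1)$ for every machine $M$. It is \emph{universal} (by adjunction) if for every $M$ there is a string $\rho$ with $U(\rho\sigma)\simeq M(\sigma)$ for all $\sigma$. Universal machines are optimal. We fix one, write $K$ for its complexity function, and fix a standard enumeration $(M_i)$ of all machines.

A real is \emph{left-c.e.}\ if it is the limit of a computable non-decreasing sequence of rationals, and \emph{right-c.e.}\ if its negative is left-c.e. An \emph{index} for a left-c.e.\ real is a program $e$ for such a sequence, and we denote the limit by $\alpha_e$. \emph{Random} means Martin-L\"of random. For background, see \cite{DH}.

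\begin{remark*}
We will distinguish between partial and total procedures. Without an oracle the distinction is harmless, since a program can wait for another program to be produced. With an oracle it can cost a whole Turing jump. When we say that $X$ computes a partial function, we mean that the function is partial $X$-computable.
\end{remark*}

\subsection{Omega numbers}

The \emph{halting probability} $\Omega_M$ of a machine $M$ is the total weight of its descriptions. It is left-c.e. Conversely, suppose we enumerate \emph{requests} $(\ell,x)$ whose weights $2^{-\ell}$ sum to at most~$1$. The Kraft--Chaitin theorem \cite[Theorem 3.6.1]{DH} effectively gives a machine that has one description of $x$ of length $\ell$ for each request, and no other descriptions. So from an index for a left-c.e.\ real in $[0,1]$ we can compute a machine with that halting probability. For optimal machines there is the following characterization.

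\begin{theorem}[Chaitin \cite{Cha}, Solovay \cite{Sol}, Calude, Hertling, Khoussainov and Wang \cite{CHKW}, Ku\v cera and Slaman \cite{KS}]\label{thm:omega}
A left-c.e.\ real $\alpha\in[0,1]$ is random if and only if it is the halting probability of an optimal machine, if and only if for every left-c.e.\ $\beta$ there is an integer $n\ge1$ such that $n\alpha-\beta$ is left-c.e.
\end{theorem}

In particular, if $\xi$ is random and left-c.e., $q>0$ is rational and $\beta$ is left-c.e., then $q\xi+\beta$ is random.

Barmpalias \cite{Bar} asked whether the optimal machine in Theorem~\ref{thm:omega} can be found uniformly. Bienvenu, Csima and Harrison-Trainor \cite[Theorem 1.2]{BCH} showed that it cannot, and in \cite[Section 2.2]{BCH} they extended this to procedures with oracle $\zp$. To our knowledge this is the strongest previous lower bound. Our first result determines the sufficient oracles exactly.

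\begin{theorem}\label{thm:degree}
For an oracle $X$, the following are equivalent.
\begin{itemize}
\item[(a)] $X$ computes a partial function that maps every index for a random left-c.e.\ real $\alpha\in[0,1]$ to an index for a universal machine with halting probability $\alpha$.
\item[(b)] $X$ computes a partial function that maps every such index to a finite list of machines, at least one of which is optimal and has halting probability $\alpha$.
\item[(c)] $X\ge_T\zpp$.
\end{itemize}
If the functions are required to be total, the same holds with $\zppp$ in place of $\zpp$.
\end{theorem}

The sufficiency of these oracles follows easily from Theorem~\ref{thm:omega}; what is new is their necessity. One might next hope for a uniform construction of machines that are \emph{nearly} optimal, say with $K_M(x)\le K(x)+\log(|x|+1)+O(1)$. We settle this for every upper bound at once.

\begin{definition}
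Let $g:\fs\to\N$ be an arbitrary function. A number $i$ is \emph{$g$-good for $e$} if $\Omega_{M_i}=\alpha_e$ and $K_{M_i}\le g+O(1)$, where the constant may depend on $i$. Let $f$ be a partial function defined on all indices $e$ for random left-c.e.\ reals in $[0,1]$. It is a \emph{$g$-selector} if, for all such $e$, $f(e)$ is $g$-good for $e$. It is a \emph{$g$-bound} if, for all such $e$, some $i\le f(e)$ is $g$-good for $e$.
\end{definition}

No number is $g$-good unless $K\le g+O(1)$. Recall that $N$ is a \emph{computable measure machine} if $\Omega_N$ is computable. Downey and Griffiths \cite{DG} introduced these machines to characterize Schnorr randomness.

\begin{theorem}\label{thm:dichotomy}
Let $g:\fs\to\N$ satisfy $K\le g+O(1)$.
\begin{itemize}
\item[(a)] If $K_N\le g+O(1)$ for some computable measure machine $N$, then there is a total computable $g$-selector.
\item[(b)] Otherwise, $X$ computes a $g$-selector if and only if $X$ computes a $g$-bound, if and only if $X\ge_T\zpp$. For total $g$-selectors and $g$-bounds, the same holds with $\zppp$.
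\end{itemize}
\end{theorem}

So no bound has intermediate difficulty. For example, the bound $|x|+2\lceil\log(|x|+2)\rceil$ can be met with no oracle, while $|x|+K(|x|)$ is already as hard as optimality (Corollary~\ref{cor:examples}).

\subsection{Differences of left-c.e.\ reals}

Call a left-c.e.\ real $\beta$ a \emph{partner} of $\alpha$ if $\alpha-\beta$ is neither left-c.e.\ nor right-c.e. Barmpalias and Lewis-Pye \cite{BL} proved that every non-computable left-c.e.\ real has a partner. They used one construction for random reals and another for non-random reals, and asked whether a single one would do. The second main result of \cite{BCH} (Theorem 1.4 there) says that no partial computable function finds partners. We show that a uniform construction can nevertheless come very close.

\begin{theorem}\label{thm:list}
From an index for a non-computable left-c.e.\ real $\alpha$, one can compute indices for left-c.e.\ reals $\beta_0,\beta_1,\ldots$ such that all but at most one of them are partners of $\alpha$.
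\end{theorem}

The proof makes no use of randomness. It leads to an exact answer for this problem too. A total function $d$ is \emph{diagonally non-computable (DNC) relative to $\zpp$} if $d(n)\ne\Phi^{\zpp}_n(n)$ whenever the right-hand side converges.

\begin{theorem}\label{thm:dnc}
An oracle computes a partial function that maps every index for a non-computable left-c.e.\ real to an index for a partner if and only if it computes a function that is DNC relative to $\zpp$. The same holds for total functions.
\end{theorem}

Thus the two problems of \cite{BCH} are of incomparable difficulty. The oracle $\zpp$ finds optimal machines but not partners, whereas almost every oracle finds partners but not optimal machines.

\section{Omega Numbers}

For the rest of the paper, fix a random left-c.e.\ real $\xi\in(0,1)$ and a computable sequence of rationals $0=\xi_0<\xi_1<\cdots$ converging to it. We write $M[s]$ for the part of a machine $M$ enumerated before stage $s$, which contains at most $s$ descriptions, and $\Omega_M[s]$ for their total weight.

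\subsection{Guessing at a $\zpp$-computation}\label{sec:guess}

Both of our lower bounds use the following arrangement. It is the usual way of guessing at a $\Sigma^0_3$ fact, in the spirit of the fixed point theorems of Jockusch, Lerman, Soare and Solovay \cite{JLSS}.

Let $\chi$ be partial $\zpp$-computable and let $x$ be an input. The graph of $\chi$ is $\Sigma^0_3$. So, uniformly in $x$, there are c.e.\ sets $V_k$ such that $\chi(x)=v$ if and only if $V_{\langle v,w\rangle}$ is infinite for some $w$. We call $k=\langle v,w\rangle$ a \emph{guess} with \emph{value} $v$. Enumerate these sets so that at each stage $s\ge1$ at most one of them gets a new element. If $V_k$ does, we say that $k$ \emph{fires} at stage $s$.

We build left-c.e.\ reals, starting from $0$, by means of \emph{runs}. Each run belongs to a guess and has that guess's value. When $k$ fires, we cancel the runs of all larger guesses, start a run of $k$ if it has no uncancelled one, and let the run of $k$ \emph{move} once. A run can add non-negative rationals to the reals, but only when it moves. A run started at stage $t$ may add at most $2^{-t}$ in total to each real. So all runs together add at most $1$ to each real.

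\begin{lemma}\label{lem:guess}
If $\chi(x)$ diverges, then every guess fires only finitely often. If $\chi(x)$ converges, then there is a run with value $\chi(x)$, the \emph{true run}, that moves infinitely often and has the following property. If it moves at stage $s$, then all other runs together add at most $2^{-s}$ to each real after stage $s$. In particular, the total contribution of the other runs to each real is a computable real.
\end{lemma}

\begin{proof}
The first statement is immediate. If $\chi(x)$ converges, let $k$ be the least guess that fires infinitely often; its value is $\chi(x)$. The first time $k$ fires after all smaller guesses have stopped firing, it starts a run that is never cancelled. Suppose that this run moves at stage $s$. Any other run that moves later belongs to a larger guess, so it was started after stage $s$. Such runs add at most $\sum_{t>s}2^{-t}=2^{-s}$. The last statement follows because the stages at which the true run moves form an infinite computable set.
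\end{proof}

\subsection{Two random reals with no good machines of small index}

The lower bounds in Theorems~\ref{thm:degree} and~\ref{thm:dichotomy} come from the following statement.

\begin{theorem}\label{thm:pair}
Let $\psi$ be partial $\zpp$-computable. From $n$ one can compute indices $e_0(n),e_1(n)$ for left-c.e.\ reals $\alpha^0,\alpha^1\in[0,1]$ such that, if $\psi(n)$ converges, then:
\begin{itemize}
\item[(a)] $\alpha^0$ and $\alpha^1$ are random;
\item[(b)] if $i\le\psi(n)$ and $\Omega_{M_i}\in\{\alpha^0,\alpha^1\}$, then $M_i$ has decidable domain;
\item[(c)] if $i,j\le\psi(n)$, $\Omega_{M_i}=\alpha^0$ and $\Omega_{M_j}=\alpha^1$, then there is a computable measure machine $N$ with $K_N\le\max(K_{M_i},K_{M_j})+1$.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with an overview. If a real grows in tiny steps, and after each step we wait for a machine to catch up, then that machine cannot issue short descriptions. This slow feeding is the mechanism of \cite{BCH}. It also appears in the work of Downey and LaForte \cite{DL} on presentations of reals. The danger is that the machine never catches up. We remove the danger by letting $\zpp$ tell us which of the first $\psi(n)+1$ machines have the right halting probability. The true run waits only for these, so it never waits in vain.

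For (c) we feed the two reals alternately, as in the Lachlan--Yates minimal pair construction. While one real is fed, the machines for the other are nearly frozen and have described only finitely many strings. We make the steps so small that new descriptions of those strings have negligible total weight.

For indices $e_0,e_1$, let
\[
\chi(n,e_0,e_1)=(S_0,S_1),\qquad\text{where } S_q=\{i\le\psi(n):\Omega_{M_i}=\alpha_{e_q}\}.
\]
Equality of two left-c.e.\ reals is a $\Pi^0_2$ condition on their indices, so this is computed by a partial $\zpp$-computable function. We use the runs of Section~\ref{sec:guess} for this function on input $(n,e_0,e_1)$. Whatever the input, the construction yields two computable non-decreasing sequences $\alpha^0[s],\alpha^1[s]$ in $[0,1]$, where $\alpha^q[s]$ is the value at the start of stage $s$. By the double recursion theorem with parameters, we may assume that $e_0,e_1$ are indices for these sequences and are computable from $n$.

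\heading{Construction.}

Consider a run with value $(S_0,S_1)$ started at stage $t$. It goes through \emph{phases} $r=0,1,2,\ldots$. Phase $r$ begins at a stage $u_r$, with $u_0=t$. Its \emph{step size} is $\delta_r=2^{-u_r}$, and its \emph{active side} is the $p\in\{0,1\}$ with $p\equiv r\pmod 2$.

A stage $s>u_r$ at which the run moves during phase $r$ is a \emph{checkpoint} of that phase if
\[
\bigl|\Omega_{M_i}[s]-\alpha^q[s]\bigr|<\delta_r\qquad\text{for both $q\in\{0,1\}$ and all } i\in S_q.
\]
The run does nothing at its other moves. At a checkpoint $s$, let $z$ be the amount that it has added to $\alpha^p$ so far.
\begin{itemize}
\item If $z<2^{-t}\xi_r$, it adds $\min(\delta_r,\,2^{-t}\xi_r-z)$ to $\alpha^p$.
\item Otherwise it adds nothing, ends phase $r$, and sets $u_{r+1}=s$.
\end{itemize}
The run adds at most $2^{-t}$ to each real, as required.

\heading{End construction.}

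\heading{Verification.}

Suppose that $\psi(n)$ converges. From now on $t$, $S_q$, $u_r$ and $\delta_r$ refer to the true run. Thus $S_q$ is exactly the set of $i\le\psi(n)$ with $\Omega_{M_i}=\alpha^q$.

\begin{claim}
Every phase ends, and $\alpha^0$ and $\alpha^1$ are random.
\end{claim}

\begin{proof}
If $i\in S_q$, then $\Omega_{M_i}[s]-\alpha^q[s]\to0$. So if phase $r$ never ended, every sufficiently late move would be a checkpoint. But finitely many steps of size $\delta_r$ reach the target $2^{-t}\xi_r$, and the next checkpoint ends the phase. Hence all phases end, and the true run adds exactly $2^{-t}\xi$ to each real. By Lemma~\ref{lem:guess}, $\alpha^q$ is the sum of $2^{-t}\xi$ and a computable real, so it is random.
\end{proof}

This proves (a). It also shows that $(u_r)$ is a computable, strictly increasing sequence with $u_r\ge r+1$.

\begin{claim}\label{cl:steps}
Let $r\ge1$. Put $u=u_r$ and $u'=u_{r+1}$, and let $v$ be the first checkpoint of phase $r$. Let $M=M_i$ with $i\in S_q$. Then:
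\begin{enumerate}
\item[(1)] $\Omega_M[v]-\Omega_M[u]\le3\delta_{r-1}$;
\item[(2)] if $q$ is not the active side of phase $r$, then $\Omega_M[u']-\Omega_M[u]\le3\delta_{r-1}$;
\item[(3)] every description in $M[u']$ but not in $M[v]$ has weight at most $4\delta_r$.
\end{enumerate}
\end{claim}

\begin{proof}
Stage $u$ is the last checkpoint of phase $r-1$, and nothing is added at that stage. By Lemma~\ref{lem:guess}, the other runs add at most $\delta_r$ to $\alpha^q$ after stage $u$. The true run adds nothing between the start of stage $u$ and the start of stage $v$, so $\alpha^q[v]-\alpha^q[u]\le\delta_r$. The checkpoint conditions at $u$ and $v$ now give
\[
\Omega_M[v]-\Omega_M[u]\le\delta_{r-1}+2\delta_r\le3\delta_{r-1}.
\]
If $q$ is not active, the same argument applies with $u'$ in place of $v$. Finally, if $s<s'$ are consecutive checkpoints of phase $r$, then $\alpha^q[s']-\alpha^q[s]\le2\delta_r$. So $\Omega_M[s']-\Omega_M[s]\le4\delta_r$, which gives (3).
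\end{proof}

Apply (1) and (3) to all phases from $r$ on. They show that a description of $M$ that is not in $M[u_r]$ has weight at most $4\delta_{r-1}\le2^{2-r}$. This proves (b).

For (c), let $A=M_i$ and $B=M_j$, where $i\in S_0$ and $j\in S_1$. With the convention $2^{-\infty}=0$, put
\[
a_s(x)=2^{-K_{A[s]}(x)},\quad b_s(x)=2^{-K_{B[s]}(x)},\quad w_s(x)=\min(a_s(x),b_s(x)),\quad W_s=\sum_x w_s(x).
\]
The rationals $W_s$ are non-decreasing and at most $1$. Let $W$ be their limit.

\begin{claim}
$W$ is computable.
\end{claim}

\begin{proof}
Let $r\ge1$ and let $u,v,u'$ be as in Claim~\ref{cl:steps}. By symmetry, suppose that side $0$ is active in phase $r$. Let $F$ be the range of $B[u]$, so that $|F|\le u$ and $b_u$ vanishes outside $F$. By (3), $a_{u'}(x)\le a_v(x)+4\delta_r$ for every $x$. Therefore
\begin{align*}
w_{u'}(x)&\le\min\bigl(a_{u'}(x),b_u(x)\bigr)+\bigl(b_{u'}(x)-b_u(x)\bigr)\\
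&\le w_u(x)+\bigl(a_v(x)-a_u(x)\bigr)+4\delta_r\mathbf 1_F(x)+\bigl(b_{u'}(x)-b_u(x)\bigr).
\end{align*}
An increase of $a_s(x)$ is at most the weight of the new description of $x$ that causes it. So $\sum_x(a_v(x)-a_u(x))\le\Omega_A[v]-\Omega_A[u]$, and similarly for $B$. Summing over $x$ and using (1) and (2), we get
\[
W_{u_{r+1}}-W_{u_r}\le 6\cdot2^{-u_{r-1}}+4u_r2^{-u_r}.
\]
Since $(u_r)$ is strictly increasing and $u_{r-1}\ge r$, it follows that $W-W_{u_r}\le\sum_{m\ge r}(6+4m)2^{-m}$. This tends to $0$ effectively.
\end{proof}

Whenever $w_{s+1}(x)=2^{-\ell}>w_s(x)$, issue the request $(\ell+1,x)$. As $w_s(x)$ is $0$ or a power of $2$, the weight of this request is at most $w_{s+1}(x)-w_s(x)$. So the requests issued from step $s$ on have total weight at most $W-W_s$. The Kraft--Chaitin theorem therefore gives a machine $N$ with $\Omega_N$ computable, and $K_N\le\max(K_A,K_B)+1$ by construction. This proves (c).
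\end{proof}

\begin{remark*}
Two reals are needed in (c). Given a non-computable left-c.e.\ $\alpha\in[0,1]$, we can uniformly build a machine $M$ with $\Omega_M=\alpha$ that describes each string exactly once. Then $K_M$ is computable and $\sum_x2^{-K_M(x)}=\alpha$. By the proof of Corollary~\ref{cor:examples}, no computable measure machine $N$ has $K_N\le K_M+O(1)$.
\end{remark*}

\subsection{The oracles that construct optimal machines}

We need a standard fact about fast-growing functions.

\begin{lemma}\label{lem:dom}
Suppose that for every partial $\zpp$-computable $\psi$, the oracle $X$ computes a partial function $h$ such that $h(n)$ is defined and exceeds $\psi(n)$ whenever $\psi(n)$ is defined. Then $X\ge_T\zpp$. If $h$ can always be chosen total, then $X\ge_T\zppp$.
\end{lemma}

\begin{proof}
For $m=0,1,2$, let $\psi_m(n)$ be the number of steps that $\Phi_n^{\emptyset^{(m)}}(n)$ takes to halt. If it does not halt, let $\psi_m(n)=0$ for $m=0,1$, and leave $\psi_2(n)$ undefined. All three functions are partial $\zpp$-computable, and the first two are total. A total function that exceeds $\psi_m$ on its domain, together with $\emptyset^{(m)}$, computes $\emptyset^{(m+1)}$. Apply this to $m=0$, then to $m=1$, and in the total case to $m=2$.
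\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:degree} and~\ref{thm:dichotomy}]
We start with Theorem~\ref{thm:dichotomy}(a). Given $e$, let $f(e)$ be an index for the following machine. It waits for the approximation to $\alpha_e$ to become positive, and chooses $c$ with $2^{-c}\le\alpha_e$. Since $\Omega_N$ is computable, $\alpha_e-2^{-c}\Omega_N$ is a non-negative left-c.e.\ real, uniformly in $e$ and $c$. The machine issues requests for the empty string whose total weight is this real. It also issues the request $(|\sigma|+c,x)$ whenever $N(\sigma)=x$. If $0<\alpha_e\le1$, its halting probability is $\alpha_e$ and its complexity function is at most $K_N+c$. So $f$ is a total computable $g$-selector.

Next we show that $\zpp$ finds universal machines. Fix a universal machine $U$, and let $\alpha_e\in[0,1]$ be random. By Theorem~\ref{thm:omega}, for all large $c$ the real $\beta=\alpha_e-2^{-c}\Omega_U$ is left-c.e.\ and lies in $(0,1-2^{-c})$. By the Kraft--Chaitin theorem, there is a prefix-free c.e.\ set consisting of a string $\rho$ of length $c$ and further strings of total weight $\beta$. Let $V$ output the empty string on these further strings, and let $V(\rho\sigma)\simeq U(\sigma)$. Then $\Omega_V=\alpha_e$. Hence there is a pair $(i,\rho)$ such that
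\[
\Omega_{M_i}=\alpha_e\qquad\text{and}\qquad M_i(\rho\sigma)\simeq U(\sigma)\text{ for all }\sigma.
\]
This condition is $\Pi^0_2$, so $\zpp$ can search for such a pair, and the resulting $M_i$ is universal. With $\zppp$ we can first decide whether the search halts, and so obtain a total function. Since $K\le g+O(1)$, these functions are $g$-selectors, and every $g$-selector is a $g$-bound.

Now suppose that $g$ is as in Theorem~\ref{thm:dichotomy}(b) and that $X$ computes a $g$-bound $f$. Given a partial $\zpp$-computable $\psi$, take $e_0,e_1$ from Theorem~\ref{thm:pair} and put
\[
h(n)=\max\bigl(f(e_0(n)),f(e_1(n))\bigr).
\]
If $f$ is total, so is $h$. Suppose that $\psi(n)$ converges. Then both reals are random, so $h(n)$ is defined, and there are $i,j\le h(n)$ that are $g$-good for $e_0(n)$ and $e_1(n)$ respectively. If $h(n)\le\psi(n)$, then Theorem~\ref{thm:pair}(c) gives a computable measure machine $N$ with $K_N\le g+O(1)$, contrary to our assumption. So $h(n)>\psi(n)$, and Lemma~\ref{lem:dom} completes the proof of Theorem~\ref{thm:dichotomy}.

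In Theorem~\ref{thm:degree}, we have shown that (c) implies (a), and clearly (a) implies (b). Taking the largest index in the list turns a function as in (b) into a $K$-bound. No computable measure machine is optimal, by Theorem~\ref{thm:omega}. So Theorem~\ref{thm:dichotomy}(b) applies to $g=K$ and yields (c). The same reasoning covers total functions.
\end{proof}

\subsection{Weaker forms of uniformity}

\begin{corollary}\label{cor:examples}
If $g$ is computable and $\sum_x2^{-g(x)}$ is finite, then there is a computable $g$-selector if and only if this sum is computable. For $g(x)=|x|+K(|x|)$, every $g$-bound computes $\zpp$, in the sense that every oracle computing one does.
\end{corollary}

\begin{proof}
Let $g$ be computable with finite sum. For large $c$, the requests $(g(x)+c,x)$ define a machine, so $K\le g+O(1)$. If the sum is computable, this is a computable measure machine. Conversely, suppose that $K_N\le g+c$ with $\Omega_N$ computable. The sum of $2^{-g(x)}$ over the strings $x$ outside the range of $N[s]$ is at most $2^c(\Omega_N-\Omega_N[s])$, so the whole sum is computable. Now apply Theorem~\ref{thm:dichotomy}.

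For $g(x)=|x|+K(|x|)$, it is standard that $K\le g+O(1)$. Suppose that $K_N\le g+c$ with $\Omega_N$ computable. Let $P(n)$ be the total weight of the $N$-descriptions of strings of length $n$. Then $P(n)\ge2^{-K(n)-c}$. The reals $P(n)$ are uniformly computable and tend to $0$, so from $k$ we can compute an $n_k$ with $P(n_k)<2^{-k}$. This gives $k-c<K(n_k)\le2\log k+O(1)$, which is false for large $k$. So Theorem~\ref{thm:dichotomy}(b) applies.
\end{proof}

We can also let the list of candidates be enumerated gradually, or let the algorithm toss coins.

\begin{corollary}
Let $e$ range over the indices for random left-c.e.\ reals in $[0,1]$.
\begin{itemize}
\item[(a)] An oracle $X$ can enumerate, uniformly in $e$, a finite set containing a number that is $K$-good for $e$ if and only if $X$ is high, that is, $X'\ge_T\zpp$.
\item[(b)] For no $\varepsilon>0$ is there a probabilistic algorithm that, on every input $e$, outputs a number that is $K$-good for $e$ with probability at least $\varepsilon$.
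\end{itemize}
\end{corollary}

\begin{proof}
(a) The oracle $X'$ can find the maximum of a non-empty finite $X$-c.e.\ set, so it computes a $K$-bound. Conversely, if $X'\ge_T\zpp$, then some $K$-selector has an $X$-computable approximation that converges on its domain. Enumerate all values taken by this approximation on input $e$.

(b) We may take $\varepsilon$ rational. The statement that the output on $e$ exceeds $b$ with probability at most $\varepsilon/2$ is $\Pi^0_1$, and it holds for large $b$. Searching for such a $b$ would give a $\zp$-computable $K$-bound.
\end{proof}

\section{Differences of Left-c.e.\ Reals}

Fix a computable array of rationals $\eta_{i,s}$, non-decreasing in $s$, whose limits $\eta_i\in\mathbb R\cup\{\infty\}$ include all left-c.e.\ reals. The right-c.e.\ reals are then the finite values of $-\eta_i$.

\begin{theorem}[Theorem~\ref{thm:list}, restated]
From an index for a non-computable left-c.e.\ real $\alpha$, one can compute indices for left-c.e.\ reals $\beta_0,\beta_1,\ldots$ such that all but at most one of them are partners of $\alpha$.
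\end{theorem}

\begin{proof}
In this proof $(\alpha_s)$ is the given approximation to $\alpha$. We build the differences $D_j=\alpha-\beta_j$, starting from $0$, and try to meet the requirements
\[
L_{j,i}:\ D_j\ne\eta_i,\qquad\qquad R_{j,i}:\ D_j\ne-\eta_i.
\]
For each $j$, we arrange them in a separate priority list $L_{j,0},R_{j,0},L_{j,1},R_{j,1},\ldots$, called list $j$.

We may lower $D_j$ whenever we like, but we may raise it only by amounts that have just been added to $\alpha$. To raise it, we reserve a short interval just above the current value of $\alpha$, called a \emph{window}, and collect the increase of $\alpha$ through that interval. Intervals of this kind go back to Ku\v cera and Slaman \cite{KS}. If $\alpha$ stays in a window forever, that window may disturb its list forever. The point is that, by giving precedence to shorter windows, we ensure that this happens to at most one list.

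Put $\varepsilon_n=8^{-n}$, so that $\sum_{m>n}\varepsilon_m=\varepsilon_n/7$. At each stage finitely many requirements hold a \emph{level} $n\in\N$, and finitely many windows are \emph{live}.

\heading{Construction.}

\noindent\textit{Stage $s\ge1$.} First give each point of $(\alpha_{s-1},\alpha_s]$ to the shortest live window containing it, if there is one. For each $j$, add to $D_j$ the measure of the set of points given to windows of list $j$.

Then treat each $j<s$ in turn. The current \emph{target} of $L_{j,i}$ is $\eta_{i,s}$, and that of $R_{j,i}$ is $-\eta_{i,s}$. A requirement in list $j$ with level $n$ \emph{needs attention} if its target is at distance less than $\varepsilon_n/4$ from the current value of $D_j$. If some requirement in list $j$ needs attention, the first such requirement $Q$ \emph{acts}. Let $n$ be its level.
\begin{itemize}
\item If $Q$ is an $L$-requirement, it subtracts $\varepsilon_n$ from $D_j$.
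\item If $Q$ is an $R$-requirement, it creates the live window $(\alpha_s,\alpha_s+\varepsilon_n]$.
\end{itemize}
In either case, $Q$ and all later requirements in list $j$ lose their levels. The windows created by later requirements in list $j$ are cancelled and cease to be live.

Finally, whether or not any requirement acted, give the first requirement in list $j$ that has no level a level larger than all those used so far in any list.

\heading{End construction.}

\heading{Verification.}

Each level is used for at most one action. So windows have distinct lengths, and the approximation to $D_j$ has total variation at most $\sum_n\varepsilon_n$ and converges. At stage $s$ it increases by at most $\alpha_s-\alpha_{s-1}$. Hence $\beta_j=\alpha-D_j$ is left-c.e., uniformly in $j$ and the index for $\alpha$.

\begin{claim}
At most one window receives points at infinitely many stages.
\end{claim}

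\begin{proof}
Suppose that $I$ and $J$ both do, and that $J=(\alpha_s,\alpha_s+\varepsilon_n]$ is the shorter. Then $J$ is never cancelled and $\alpha\le\alpha_s+\varepsilon_n$. So every point distributed after stage $s$ lies in $J$, and none of them goes to $I$. This is a contradiction.
\end{proof}

Fix any $j$ such that no window of list $j$ receives points at infinitely many stages. This excludes at most one $j$.

\begin{claim}
Every requirement in list $j$ acts only finitely often.
\end{claim}

\begin{proof}
Suppose that $Q$ is the first that acts infinitely often. Choose $s_0$ after which no earlier requirement in list $j$ acts, and none of the finitely many windows they created receives points. The levels at which $Q$ acts tend to infinity, so its target converges to $D_j$. Consider an action of $Q$ at a stage $s>s_0$, with level $n$. All later actions in list $j$ have levels greater than $n$.

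Suppose that $Q=L_{j,i}$, so that $D_j=\eta_i$. Just after the action, the value of $D_j$ is less than $\eta_{i,s}-3\varepsilon_n/4$. The existing windows of list $j$ are either cancelled or receive no more points. Windows created later add at most $\varepsilon_n/7$. Hence $D_j<\eta_{i,s}\le\eta_i$, a contradiction.

Suppose that $Q=R_{j,i}$, so that $D_j=-\eta_i$. The window created at stage $s$ is never cancelled. If $\alpha>\alpha_s+\varepsilon_n$, this window receives all of its points except possibly those lying in shorter windows. These have measure at most $\varepsilon_n/7$, so the window adds at least $6\varepsilon_n/7$ to $D_j$. Later actions subtract at most $\varepsilon_n/7$. Then
\[
D_j\ge-\eta_{i,s}-\frac{\varepsilon_n}4+\frac{5\varepsilon_n}7>-\eta_{i,s}\ge-\eta_i,
\]
which is impossible. So $\alpha_s\le\alpha\le\alpha_s+\varepsilon_n$ at every action of $Q$ after stage $s_0$. These actions can be listed effectively and their levels tend to infinity. Hence $\alpha$ is computable, a contradiction.
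\end{proof}

It follows that each requirement in list $j$ eventually holds a fixed level $n$ and never again needs attention. Its target then stays at distance at least $\varepsilon_n/4$ from the approximation to $D_j$, so the requirement is met. Thus $\beta_j$ is a partner of $\alpha$.
\end{proof}

We turn to the lower bound in Theorem~\ref{thm:dnc}. The next lemma defeats a single proposed partner within a prescribed budget. The idea of copying the opponent's increases is taken from the proof of \cite[Theorem 1.4]{BCH}.

\begin{lemma}\label{lem:follow}
From $i$ and a rational $\lambda>0$, one can compute a non-decreasing sequence of rationals $\gamma_s(i,\lambda)\in[0,\lambda]$ whose limit $\gamma$ has the following property. If $\eta_i$ is finite, then $\gamma$ is non-computable and $\gamma-\eta_i$ is left-c.e.\ or right-c.e.
\end{lemma}

\begin{proof}
We proceed in rounds. Round $m$ begins at a stage $t_m$ with $\gamma_{t_m}=\lambda\xi_m$, where $t_0=0$. At stages $s>t_m$ of this round, put
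\[
\gamma_s=\min\bigl(\lambda\xi_{m+1},\ \lambda\xi_m+(\eta_{i,s}-\eta_{i,t_m})+2^{-m}\xi_s\bigr).
\]
The first $s$ with $\gamma_s=\lambda\xi_{m+1}$ ends the round and is $t_{m+1}$.

Suppose that $\eta_i$ is finite. If round $m$ never ends, then $\gamma=\eta_i+2^{-m}\xi+q$ for a rational $q$. So $\gamma$ is random and $\gamma-\eta_i$ is left-c.e. If every round ends, then $\gamma=\lambda\xi$ is again random. In this case the rationals $d_m=\gamma_{t_m}-\eta_{i,t_m}$ satisfy $d_{m+1}\le d_m+2^{-m}$. So $d_m+2^{1-m}$ is a computable non-increasing sequence with limit $\gamma-\eta_i$.
\end{proof}

\begin{lemma}\label{lem:diag}
From $n$ one can compute an index $e(n)$ for a non-computable left-c.e.\ real $\alpha$ such that $\Phi_n^{\zpp}(n)$, if it converges, is not an index for a partner of $\alpha$.
\end{lemma}

\begin{proof}
If $\Phi_n^{\zpp}(n)$ converges to an index for a left-c.e.\ real $\beta$, let $\chi(n)$ be the least $i$ with $\eta_i=\beta$. Otherwise let $\chi(n)$ diverge. The oracle $\zpp$ decides whether a program defines a total, non-decreasing, bounded sequence, so $\chi$ is partial $\zpp$-computable.

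We build $\alpha$ using the runs of Section~\ref{sec:guess} for $\chi(n)$. When a run with value $i$, started at stage $t$, moves at stage $s$, it raises its total contribution to $\gamma_s(i,2^{-t})$.

We make further additions in case $\chi(n)$ diverges. Let $\tau(m,s)$ be the last stage $\le s$ at which a guess $\le m$ fired, or $0$ if there is none. Let $\alpha[s]$ be the value of $\alpha$ at the start of stage $s$. At stage $s$, each $m\le s$ that has not yet acted and satisfies
\[
-\eta_{m,s}<\alpha[s]+2^{-m-\tau(m,s)}
\]
acts by adding $2^{-m-\tau(m,s)}$ to $\alpha$. This guarantees $\alpha>-\eta_m$. These actions add at most $2$ in total, so $\alpha$ is a left-c.e.\ real.

Suppose that $\chi(n)$ diverges. Then $\tau(m,s)$ is eventually constant for each $m$. If $\alpha=-\eta_m$, the displayed inequality holds for all large $s$. So $m$ acts at some stage, which is a contradiction. Hence $\alpha$ is not right-c.e., and in particular not computable. There is nothing else to prove in this case.

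Suppose that $\chi(n)=i$. Let the true run belong to the guess $k$ and start at stage $t$. If it moves at a sufficiently late stage $s$, then no $m<k$ acts after stage $s$, and each $m\ge k$ adds at most $2^{-m-s}$ after stage $s$. So the total contribution of the actions is a computable real. By Lemma~\ref{lem:guess}, $\alpha$ differs from $\lim_s\gamma_s(i,2^{-t})$ by a computable real. By Lemma~\ref{lem:follow}, $\alpha$ is non-computable and $\eta_i$ is not a partner of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dnc}]
Suppose that $X$ computes a partial function $f$ that finds partners. With $e(n)$ as in Lemma~\ref{lem:diag}, the function $n\mapsto f(e(n))$ is total, $X$-computable and DNC relative to $\zpp$.

Conversely, suppose that $X$ computes a function $d$ that is DNC relative to $\zpp$. The construction for Theorem~\ref{thm:list} gives a total computable function $b$ such that $b(e,j)$ is a program for the approximation to $\beta_j$ built from $e$. Equality of the limit of a convergent computable sequence with $\eta_i$, or with $-\eta_i$, is a $\Pi^0_2$ condition. So $\zpp$ can search for $j$ and $i$ such that $\alpha_e-\beta_j=\pm\eta_i$. Let $\theta(e)$ be the $j$ that it finds, if any. If $e$ is an index for a non-computable real and some $\beta_j$ is not a partner, then this $j$ is unique and equals $\theta(e)$.

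Choose a computable function $p$ with $\Phi^{\zpp}_{p(e)}(y)\simeq\theta(e)$ for all $y$. Then $d(p(e))\ne\theta(e)$ whenever $\theta(e)$ converges. So $e\mapsto b(e,d(p(e)))$ is a total $X$-computable function that finds partners.
\end{proof}

\begin{corollary}
The oracle $\zpp$ cannot find partners, but almost every oracle can. Almost no oracle can find optimal machines.
\end{corollary}

\begin{proof}
No $\zpp$-computable function is DNC relative to $\zpp$. On the other hand, use the bits of $X$ to choose $d(n)$ uniformly from $\{0,\ldots,2^n-1\}$. By the Borel--Cantelli lemma, almost surely $d(n)=\Phi^{\zpp}_n(n)$ for only finitely many $n$. Correcting those values gives an $X$-computable function that is DNC relative to $\zpp$. The last statement follows from Theorem~\ref{thm:degree} and the classical fact that the oracles computing a given non-computable set form a null class (see \cite{DH}).
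\end{proof}

\end{document}
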